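\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dem}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Metaplectic Demazure identities by evaluation at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinta, Gunnells and Pusk\'as proved two identities for metaplectic
Demazure and Demazure-Lusztig operators, and used them to express
spherical Whittaker functions on metaplectic groups.  We give a short
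proof of both.  The operators involved are determined by the values
of their coefficients at a single point, and there the identities can
be read off.  The proof is the same for all root systems.  It uses
neither the quadratic nor the braid relations for the operators, and
it yields the braid relations as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

By the formula of Casselman and Shalika \cite{cs}, the values of a
spherical Whittaker function on a split $p$-adic group are, after
normalization, characters of the dual group multiplied by a deformed
Weyl denominator.  For metaplectic covers, Chinta-Offen \cite{co} and
McNamara \cite{mcn} found a formula of the same shape, in which the
Weyl group acts through the twisted action of Chinta and Gunnells
\cite{cg}.  Following Demazure \cite{dem} and Brubaker-Bump-Licata
\cite{bbl}, Chinta, Gunnells and Pusk\'as \cite{cgp} recast this
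formula in terms of divided differences.  Their main results are a
closed formula for the longest metaplectic Demazure operator
$\Dem_{w_0}$ and the identity $\sum_w \T_w=\Delta_v\Dem_{w_0}$ for the
metaplectic Demazure-Lusztig operators.

The proofs known to us have two stages.  First one shows that the
operators satisfy the quadratic and braid relations of a Hecke
algebra.  These imply invariance properties of $\Dem_{w_0}$ and
$\sum_w\T_w$, and one finishes by computing the coefficient of $w_0$.
The second stage can be made short; see Macdonald \cite[\S5.5]{mac}
for the nonmetaplectic case, and Frechette-Friedberg-Gustafsson
\cite[Theorem 5.5]{ffg} for a recent version for quasi-split groups.
The real work is in the braid relations, which have been obtained in
three ways.

The first is calculation in rank two.  This is the method of
\cite[Proposition 7]{cgp}, where the calculation is displayed for the
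Demazure operators of type $A_2$.  It is also the method of
Brubaker-Buciumas-Bump-Friedberg \cite{bbbf}, who treat $C_2$ and
$G_2$ by computer.  The second, due to Patnaik and Pusk\'as \cite{pp},
applies when the parameters are Gauss sums and rests on a recursion
for Iwahori-Whittaker functions.  The third is due to
Sahi-Stokman-Venkateswaran \cite{ssv}, who construct both the twisted
action and the operators by localizing a module over the affine Hecke
algebra.  Their treatment is uniform and simplifies the proofs in
\cite{cgp}, but it depends on the structure theory of that algebra.

In this paper we replace both stages by one uniqueness statement.
Write each operator as a combination of Weyl group elements with
rational coefficients.  We show that an operator whose coefficients
satisfy two simple conditions is determined by their values at the
origin (Proposition \ref{prop:unique}).  At the origin $\T_w$ becomes
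$w$, whichever reduced word is used to define it, while $\Dem_{w_0}$
and the closed formulas become $\sum_w w$.  This proves the two
identities and the braid relations together (Theorems \ref{thm:long}
and \ref{thm:sum}).  Besides textbook facts on Weyl groups, we take as
known only the existence of the twisted action, which is needed to
state the theorems.  The application to Whittaker functions (Theorem
\ref{thm:whit}) then follows from McNamara's formula, as it does in
\cite{cgp}.

The ingredients of the uniqueness statement have earlier sources.  Our
residue and divisibility conditions are those by which
Ginzburg-Kapranov-Vasserot describe the affine Hecke algebra
\cite[Definition 1.3]{gkv}, and Section \ref{sec:basic} should be
compared with their Theorem 1.4 and Lemma 2.8.  They quote the braid
relations as known.  To their conditions we add a degree bound.
Proving that a function is constant from such a bound, and then
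computing it in a limit, is the rigidity argument familiar from stable
envelopes and motivic Chern classes \cite{ok,frw}; these classes are
related to Demazure-Lusztig operators in \cite{amss}.  Our contribution
is the observation that this argument, applied to the coefficient of
$w_0$ alone, gives the theorems of \cite{cgp} with no Hecke algebra
and no geometry.  We use no result from these four papers.

\section{Notation}\label{sec:notation}

We keep the conventions of \cite{cgp}.  Let $\Phi$ be a reduced
irreducible root system, with positive roots $\Phi^+$, simple roots
$\alpha_1,\dots,\alpha_r$ and Weyl group $W$.  Write $\sigma_\alpha$
for the reflection in $\alpha$, and $\sigma_i=\sigma_{\alpha_i}$.  Let
$\le$ be the Bruhat order, $w_0$ the longest element, and $\Phi(w)$
the set of positive roots made negative by $w$.  We need three
standard facts \cite[\S\S1.6--1.8, 5.9--5.10]{hum}.
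\begin{enumerate}[(W1)]
\item We have $u<u\sigma_i$ if and only if $u\alpha_i\in\Phi^+$, and
then $\Phi((u\sigma_i)^{-1})=\Phi(u^{-1})\sqcup\{u\alpha_i\}$.
\item If $u\ne w_0$, then $u<u\sigma_i$ for some $i$.  Also
$\Phi(w_0^{-1})=\Phi^+$.
\item The set $I_w=\{u:u\le w\}$ consists of the products of the
subwords of any given reduced word for $w$.
\end{enumerate}

Let $\Lambda\supset\Phi$ be a lattice with an action of $W$ and an
invariant integer-valued quadratic form $Q$, and put
$B(\lambda,\mu)=Q(\lambda+\mu)-Q(\lambda)-Q(\mu)$.  For a fixed
integer $n\ge1$, set
\[
m(\alpha)=\frac{n}{\gcd(n,Q(\alpha))},\qquad
\Lambda_0=\{\lambda\in\Lambda: n\mid B(\alpha_i,\lambda)
\text{ for all } i\}.
\]
Let $\K$ and $\K_0$ be the fraction fields of $\C[\Lambda]$ and
$\C[\Lambda_0]$, so that
$\K=\bigoplus_{\lambda\in\Lambda/\Lambda_0}x^\lambda\K_0$.  The usual
action of $W$ on $\K$ is written $w.x^\lambda=x^{w\lambda}$.  We
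abbreviate
\[
z_\alpha=x^{m(\alpha)\alpha},\qquad z_i=z_{\alpha_i},\qquad
L=\C(z_1,\dots,z_r).
\]
The $z_i$ are algebraically independent, and $w.z_\alpha=z_{w\alpha}$.

\begin{lemma}\label{lem:z}
For all roots $\alpha,\beta$ we have $z_\beta\in\K_0$, and
$z_{\sigma_\alpha\beta}/z_\beta$ is an integer power of $z_\alpha$.
\end{lemma}

\begin{proof}
Invariance of $Q$ gives
\[
B(\alpha,m(\beta)\beta)
=m(\beta)\langle\beta,\alpha^\vee\rangle Q(\alpha)
=\langle\alpha,\beta^\vee\rangle\, m(\beta)Q(\beta)\equiv0\pmod n.
\]
Hence $m(\beta)\beta\in\Lambda_0$, and $m(\alpha)$ divides
$m(\beta)\langle\beta,\alpha^\vee\rangle$.
\end{proof}

Thus $L$ is a $W$-stable subfield of $\K_0$, and for $\alpha\in\Phi^+$
the element $z_\alpha$ is a nonconstant monomial in $z_1,\dots,z_r$
with nonnegative exponents.

Take nonzero complex numbers $v$ and $g_j$, indexed by $j$ modulo $n$,
with $g_0=-1$ and $g_jg_{-j}=v^{-1}$ for $j\not\equiv0$.  Put
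\[
\Delta=\prod_{\alpha\in\Phi^+}(1-z_\alpha),\qquad
\Delta_v=\prod_{\alpha\in\Phi^+}(1-vz_\alpha).
\]
The \emph{Chinta-Gunnells action} (\cite{cg}; see also \cite{ssv}) is
the $\C$-linear action $(w,f)\mapsto w(f)$ of $W$ on $\K$ such that,
for $f\in x^\lambda\K_0$,
\[
\sigma_i(f)=\frac{\sigma_i.f}{1-vz_i}
\Bigl[(1-v)x^{-a\alpha_i}
-v\,g_{Q(\alpha_i)-B(\lambda,\alpha_i)}\,
x^{(1-m(\alpha_i))\alpha_i}(1-z_i)\Bigr].
\]
Here $a$ is the least nonnegative residue of
$-B(\lambda,\alpha_i)/Q(\alpha_i)$ modulo $m(\alpha_i)$.  Multiplying
$f$ by an element of $L$ keeps it in $x^\lambda\K_0$ and so does not
change the bracket.  Therefore
\begin{equation}\label{eq:semi}
w(hf)=(w.h)\,w(f)\qquad(w\in W,\ h\in L,\ f\in\K).
\end{equation}
This is the only property of the action that we use.

The \emph{Demazure} and \emph{Demazure-Lusztig operators} on $\K$ are
\[
\Dem_i(f)=\frac{f-z_i\,\sigma_i(f)}{1-z_i},\qquad
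\T_i(f)=(1-vz_i)\,\Dem_i(f)-f.
\]
Given a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_k}$, put
$\Dem_w=\Dem_{i_1}\cdots\Dem_{i_k}$ and
$\T_w=\T_{i_1}\cdots\T_{i_k}$.  The following statements comprise
Theorems 3 and 4 and Proposition 7 of \cite{cgp}.

\begin{theorem}\label{thm:long}
The operator $\Dem_w$ is independent of the reduced word for $w$, and
as operators on $\K$,
\begin{equation}\label{eq:long}
\Dem_{w_0}=\frac1\Delta\sum_{w\in W}\sgn(w)
\Bigl(\prod_{\alpha\in\Phi(w^{-1})}z_\alpha\Bigr)\,w.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sum}
The operator $\T_w$ is independent of the reduced word for $w$, and as
operators on $\K$,
\[
\sum_{w\in W}\T_w=\Delta_v\,\Dem_{w_0}.
\]
\end{theorem}

Both are deduced, in Sections \ref{sec:long} and \ref{sec:sum}, from
the uniqueness statement of the next section.

\section{Basic properties of the coefficients}\label{sec:basic}

Let $L[W]$ be the ring of formal sums $X=\sum_{u\in W}X_u[u]$ with
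$X_u\in L$, multiplied by the rules $[u][w]=[uw]$ and
$[u]h=(u.h)[u]$.  By \eqref{eq:semi} it acts on $\K$, with $L$ acting
by multiplication and $[u]$ acting as
\begin{equation}\label{eq:conj}
\Delta\circ u\circ\Delta^{-1}=\frac{\Delta}{u.\Delta}\,u
=\sgn(u)\Bigl(\prod_{\alpha\in\Phi(u^{-1})}z_\alpha\Bigr)\,u.
\end{equation}
The last equality holds because
$(1-z_\alpha)/(1-z_{-\alpha})=-z_\alpha$.

To treat both kinds of operators at once, fix $t\in\C$ and define
\[
c_\alpha=\frac{1-tz_\alpha}{1-z_\alpha},\qquad
C_u=\prod_{\alpha\in\Phi(u^{-1})}c_\alpha,\qquad
E_i=c_{\alpha_i}\bigl(1+[\sigma_i]\bigr),\qquad
P=C_{w_0}\sum_{u\in W}[u].
\]
The action of $W$ on $\K$ does not depend on $t$.  By \eqref{eq:conj}:
\begin{itemize}
\item if $t=0$, then $E_i$ acts as $\Dem_i$, and $P$ acts as the right
side of \eqref{eq:long};
\item if $t=v$, then $E_i-1$ acts as $\T_i$, and $P$ acts as
$\Delta_v$ times the right side of \eqref{eq:long}.
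\end{itemize}
Note that $c_\alpha+c_{-\alpha}=1+t$.  Multiplying out, we find that
the coefficients of $Y=XE_i$ are
\begin{equation}\label{eq:rule}
Y_u=Y_{u\sigma_i}=c_\beta X_u+c_{-\beta}X_{u\sigma_i},
\qquad\text{where }\beta=u\alpha_i.
\end{equation}

Let $\R\subset L$ be the $\C$-algebra generated by the $c_\alpha$ with
$\alpha\in\Phi^+$; it also contains the $c_{-\alpha}$.  Every element
of $\R$ has the form
\begin{equation}\label{eq:degree}
p/\Delta^k,\qquad p\in\C[z_1,\dots,z_r],\quad \deg p\le\deg\Delta^k,
\end{equation}
since the generators do.  In particular it can be evaluated at the
\emph{origin} $z_1=\dots=z_r=0$.  If all $X_u$ lie in $\R$, we put
$X(0)=\sum_uX_u(0)[u]$.  For $\beta\in\Phi^+$ we have $c_\beta(0)=1$
and $c_{-\beta}(0)=t$, so \eqref{eq:rule} gives
\begin{equation}\label{eq:rule0}
Y_u(0)=Y_{u\sigma_i}(0)=X_u(0)+tX_{u\sigma_i}(0)
\qquad\text{if }u<u\sigma_i.
\end{equation}

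For $\alpha\in\Phi^+$ let $H_\alpha\subset(\C^\times)^r$ be the
hypersurface $z_\alpha=1$.  The polynomial $1-z_\alpha$ is
irreducible, and $z_\beta$ is nonconstant on $H_\alpha$ for
$\beta\ne\pm\alpha$.  Indeed, both assertions are clear when $\alpha$
is simple, and $W$ acts by automorphisms of the torus.  If $h\in L$
has at most a simple pole along $H_\alpha$, let $\res_\alpha h$ be the
restriction of $(1-z_\alpha)h$ to $H_\alpha$.

Call $X\in L[W]$ \emph{admissible} if, for all $u\in W$ and
$\alpha\in\Phi^+$,
\begin{enumerate}[(a)]
\item $X_u\in C_u\R$;
\item $X_u$ has at most a simple pole along $H_\alpha$, and
$\res_\alpha X_u=\res_\alpha X_{\sigma_\alpha u}$.
\end{enumerate}
The admissible elements form a complex vector space, which visibly
contains $1$ and $P$.

\begin{lemma}\label{lem:stable}
If $X$ is admissible, then so is $Y=XE_i$.  Hence every product of
factors $E_i$ or $E_i-1$ is admissible.
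\end{lemma}

\begin{proof}
(a) Let $u<u\sigma_i$ and $\beta=u\alpha_i$.  By (W1) we have
$C_{u\sigma_i}=c_\beta C_u$.  So both terms on the right of
\eqref{eq:rule} lie in $C_{u\sigma_i}\R$, which is contained in
$C_u\R$.

(b) Let $u$ be arbitrary and $\beta=u\alpha_i$.  If $\beta=\pm\alpha$,
then $\sigma_\alpha u=u\sigma_i$, and
\[
Y_u=Y_{\sigma_\alpha u}
=(1+t)X_{\sigma_\alpha u}+c_\beta\,(X_u-X_{\sigma_\alpha u}).
\]
The difference in parentheses has no pole along $H_\alpha$, so (b)
holds.  If $\beta\ne\pm\alpha$, then $c_{\pm\beta}$ have no pole along
$H_\alpha$.  Thus $Y_u$ has at most a simple pole there, and
\[
\res_\alpha Y_u=c_\beta|_{H_\alpha}\cdot\res_\alpha X_u
+c_{-\beta}|_{H_\alpha}\cdot\res_\alpha X_{u\sigma_i}.
\]
None of the four factors changes when $u$ is replaced by
$\sigma_\alpha u$, because $X$ satisfies (b) and
$z_{\sigma_\alpha\beta}=z_\beta$ on $H_\alpha$ by Lemma \ref{lem:z}.
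\end{proof}

\begin{prop}\label{prop:unique}
An admissible element $X$ is determined by $X(0)$.
\end{prop}

\begin{proof}
If $t=1$, then $\R=\C$ and there is nothing to prove, so assume
$t\ne1$.  Let $\N$ be the space of admissible $X$ with $X(0)=0$.  We
show, by descending induction on the length of $u$, that $X_u=0$ for
every $X\in\N$.

First let $u=w_0$.  By (a), the quotient $h=X_{w_0}/C_{w_0}$ lies in
$\R$.  Since $t\neq1$, the function $C_{w_0}$ has a pole of order
exactly one along each $H_\alpha$, so by (b) the function $h$ has no
pole there.  Writing $h$ as in \eqref{eq:degree}, we see that
$\Delta^k$ divides $p$, and the degree bound forces $h$ to be constant.
This constant is $h(0)=X_{w_0}(0)=0$.

Now let $u\ne w_0$, and choose $i$ with $u<u\sigma_i$.  By Lemma
\ref{lem:stable} and \eqref{eq:rule0}, the element $Y=XE_i$ also lies
in $\N$.  The induction hypothesis gives
$X_{u\sigma_i}=Y_{u\sigma_i}=0$.  Then \eqref{eq:rule} reads
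$c_{u\alpha_i}X_u=0$, so $X_u=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

Take $t=0$.  We claim that for any reduced word
$w=\sigma_{i_1}\cdots\sigma_{i_k}$, the admissible element
$X=E_{i_1}\cdots E_{i_k}$ satisfies
\[
X(0)=\sum_{u\le w}[u].
\]
This is clear for $w=1$.  Suppose it holds for $X$, and let
$w<w\sigma_i$.  By \eqref{eq:rule0}, $(XE_i)(0)$ is the sum of
$[u]+[u\sigma_i]$ over the pairs $u<u\sigma_i$ with $u\in I_w$.  As
$I_w$ is closed downward, these are all the pairs that meet $I_w$.
Their union is $I_w\cup I_w\sigma_i$, which is $I_{w\sigma_i}$ by
(W3).  This proves the claim.

By Proposition \ref{prop:unique}, $X$ depends only on $w$.  For $w=w_0$
we have $X(0)=\sum_{u\in W}[u]=P(0)$, and so $X=P$.  Letting these
elements act on $\K$ gives the theorem. \qed

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}

Take $t=v$.  If $X$ is admissible with $X(0)=[w]$, and $w<w\sigma_i$,
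then \eqref{eq:rule0} gives $(XE_i)(0)=[w]+[w\sigma_i]$.  Thus
$X(E_i-1)$ has the value $[w\sigma_i]$ at the origin.  By induction,
for any reduced word $w=\sigma_{i_1}\cdots\sigma_{i_k}$, the admissible
element $T_w=(E_{i_1}-1)\cdots(E_{i_k}-1)$ satisfies
\[
T_w(0)=[w].
\]
By Proposition \ref{prop:unique}, $T_w$ depends only on $w$.  Moreover
$\sum_wT_w=P$, since both sides are admissible and have the value
$\sum_w[w]$ at the origin.  On $\K$, the element $T_w$ acts as $\T_w$,
and $P$ acts as $\Delta_v\Dem_{w_0}$ by Theorem \ref{thm:long}. \qed

\begin{remark}
The quadratic relations $\Dem_i^2=\Dem_i$ and $\T_i^2=(v-1)\T_i+v$ were
not needed.  Both are cases of $E_i^2=(1+t)E_i$, which is
\eqref{eq:rule} with $X=E_i$.
\end{remark}

\section{Whittaker functions}\label{sec:whit}

It remains to pass from the operator identities to Whittaker
functions.  This step is unchanged from \cite[\S6]{cgp}, and we use
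the normalizations fixed there.

Let $F$ be a non-archimedean local field with ring of integers $\OO$,
uniformizer $\varpi$, and residue field of order $q\equiv1\bmod 2n$.
Let $G$ be a split connected reductive group over $F$, with maximal
split torus $T$, Borel subgroup $TU$, opposite unipotent subgroup
$U^-$, and maximal compact subgroup $K=G(\OO)$.  Write $\delta$ for the
modular quasicharacter of the Borel subgroup.  Take for $\Lambda$ the
cocharacter lattice of $T$ and for $\Phi$ the coroots, and let
$\widetilde G$ be the $n$-fold cover attached to $Q$.

A character $\chi$ of $\Lambda_0$ gives a representation
$(\pi_\chi,i(\chi))$ of the covering torus $\widetilde T$, and by
normalized induction an unramified principal series of $\widetilde G$.
Let $\phi_K\colon\widetilde G\to i(\chi)$ be its spherical vector.  An
extension $\tilde\chi$ of $\chi$ to $\widetilde T$, in the sense of
\cite[\S6]{cgp}, defines a functional $\xi$ on $i(\chi)$ by
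$\xi(\pi_\chi(\varpi^\mu)\phi_K(1))=\tilde\chi(\varpi^\mu)$, where
$\mu$ runs over representatives of $\Lambda/\Lambda_0$.  For an
unramified character $\psi$ of $U^-$, the spherical Whittaker function
is
\[
\W_{\tilde\chi}(g)=\xi\Bigl(\int_{U^-}\phi_K(ug)\psi(u)\,du\Bigr).
\]
Identify $x^\mu$ with $\tilde\chi(\varpi^\mu)$, and specialize the
parameters of Section \ref{sec:notation} to
\[
v=q^{-1},\qquad
g_j=\sum_{y\in\OO^\times/(1+\varpi\OO)}
(y,\varpi^j)\,\psi_F(-\varpi^{-1}y),
\]
where $(\ ,\ )$ is the $n$th order Hilbert symbol and $\psi_F$ is an
additive character of conductor $\OO$.  In these normalizations,
McNamara's metaplectic Casselman-Shalika formula reads as follows.

\begin{theorem}[{\cite[Theorem 15.2]{mcn}}]\label{thm:mcn}
For every dominant coweight $\lambda$,
\[
(\delta^{-1/2}\W_{\tilde\chi})(\varpi^\lambda)
=\frac{\Delta_v}{\Delta}\sum_{w\in W}\sgn(w)
\Bigl(\prod_{\alpha\in\Phi(w^{-1})}z_\alpha\Bigr)\,w(x^{w_0\lambda}).
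\]
\end{theorem}

Applying Theorems \ref{thm:long} and \ref{thm:sum} to the monomial
$x^{w_0\lambda}$, we recover \cite[Theorem 16]{cgp}.

\begin{theorem}\label{thm:whit}
For every dominant coweight $\lambda$,
\[
(\delta^{-1/2}\W_{\tilde\chi})(\varpi^\lambda)
=\prod_{\alpha\in\Phi^+}\bigl(1-q^{-1}x^{m(\alpha)\alpha}\bigr)\cdot
\Dem_{w_0}(x^{w_0\lambda})
=\sum_{w\in W}\T_w(x^{w_0\lambda}).
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{amss}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{Motivic
Chern classes of Schubert cells, Hecke algebras, and applications to
Casselman's problem}, arXiv:1902.10101.

\bibitem{bbbf}
B.~Brubaker, V.~Buciumas, D.~Bump, and S.~Friedberg, \emph{Hecke
modules from metaplectic ice}, Selecta Math. (N.S.) \textbf{24}
(2018); arXiv:1704.00701.

\bibitem{bbl}
B.~Brubaker, D.~Bump, and A.~Licata, \emph{Whittaker functions and
Demazure operators}, J. Number Theory \textbf{146} (2015), 41--68.

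\bibitem{cs}
W.~Casselman and J.~Shalika, \emph{The unramified principal series of
$p$-adic groups. II. The Whittaker function}, Compositio Math.
\textbf{41} (1980), 207--231.

\bibitem{cg}
G.~Chinta and P.~E. Gunnells, \emph{Constructing Weyl group multiple
Dirichlet series}, J. Amer. Math. Soc. \textbf{23} (2010), 189--215.

\bibitem{cgp}
G.~Chinta, P.~E. Gunnells, and A.~Pusk\'as, \emph{Metaplectic Demazure
operators and Whittaker functions}, Indiana Univ. Math. J. \textbf{66}
(2017), 1045--1064.  Numbering as in arXiv:1408.5394.

\bibitem{co}
G.~Chinta and O.~Offen, \emph{A metaplectic Casselman-Shalika formula
for $\mathrm{GL}_r$}, Amer. J. Math. \textbf{135} (2013), 403--441.

\bibitem{dem}
M.~Demazure, \emph{Une nouvelle formule des caract\`eres}, Bull. Sci.
Math. (2) \textbf{98} (1974), 163--172.

\bibitem{frw}
L.~M. Feh\'er, R.~Rim\'anyi, and A.~Weber, \emph{Motivic Chern classes
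and K-theoretic stable envelopes}, arXiv:1802.01503.

\bibitem{ffg}
C.~Frechette, S.~Friedberg, and H.~P.~A. Gustafsson, \emph{Iwahori
Whittaker functions for unramified quasi-split groups},
arXiv:2610.37614.

\bibitem{gkv}
V.~Ginzburg, M.~Kapranov, and E.~Vasserot, \emph{Residue construction
of Hecke algebras}, Adv. Math. \textbf{128} (1997), 1--19.  Numbering
as in arXiv:alg-geom/9512017.

\bibitem{hum}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{mac}
I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal
polynomials}, Cambridge University Press, 2003.

\bibitem{mcn}
P.~J. McNamara, \emph{The metaplectic Casselman-Shalika formula},
Trans. Amer. Math. Soc. \textbf{368} (2016), 2913--2937.  Numbering as
cited in \cite{cgp}.

\bibitem{ok}
A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative
geometry}, arXiv:1512.07363.

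\bibitem{pp}
M.~M. Patnaik and A.~Pusk\'as, \emph{On Iwahori-Whittaker functions
for metaplectic groups}, Adv. Math. \textbf{313} (2017);
arXiv:1509.01594.

\bibitem{ssv}
S.~Sahi, J.~V. Stokman, and V.~Venkateswaran, \emph{Metaplectic
representations of Hecke algebras, Weyl group actions, and associated
polynomials}, Selecta Math. (N.S.) \textbf{27} (2021);
arXiv:1808.01069.

\end{thebibliography}

\end{document}
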